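# Short proofs of Zhang's theorems on D-submodules of Fᵉ-modules and their Matlis duals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give direct proofs for the three main theorems of W. Zhang's *Fᵉ-modules with applications to D-modules*. The two theorems on Matlis duals are proved under weaker hypotheses and without F-module theory. The theorem on simple D-submodules is false when read literally. We prove its corrected form without Lyubeznik's finite length theorem, and we prove the literal form for exactly those rings over which it is true.

## 1. Known and new results

### Notation

Commutative rings are noetherian. For a local ring $(R,\mathfrak m)$, let $E$ be the injective hull of $R/\mathfrak m$ and put $N^\vee=\operatorname{Hom}_R(N,E)$.

Let $R$ be regular of characteristic $p$. Base change $F^s$ along $a\mapsto a^{p^s}$ is exact and faithful, by Kunz's theorem [K1]. An *$F^s$-module* is an $R$-module $M$ with an isomorphism $\theta:M\to F^sM$. For an $R$-submodule $L\subseteq M$ put
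$$\Phi L=\theta^{-1}(F^sL).$$
Then $L$ is an *$F^{ts}$-submodule* if $\Phi^tL=L$. The module $M$ is *$F^s$-finite* if it has a *root*: a finitely generated $L$ with $L\subseteq\Phi L$ and $M=\bigcup_n\Phi^nL$. This agrees with the definition by generating morphisms, since the image in $M$ of a finitely generated generating module is a root.

The ring $R$ is *F-finite* if it is finite over $R^p$. Its ring of differential operators is then $D=\bigcup_n D^{(n)}$, where $D^{(n)}=\operatorname{End}_{R^{p^n}}(R)$.

For $R=A[[x_1,\dots,x_d]]$, in any characteristic, write $D_{R|A}=\bigoplus_\alpha R\,\partial^{[\alpha]}$. Here $\partial^{[\alpha]}x^\beta=\binom{\beta}{\alpha}x^{\beta-\alpha}$.

### Previous work

Zhang states the following [Z, Theorems 1.1–1.3].

**(Z1)** Over an F-finite regular ring, a simple $D$-submodule $N$ of an $F^e$-finite module $M$ is an $F^{te}$-submodule for some $t\ge1$.

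**(Z2)** Let $R$ be a regular local ring of finite type over an F-finite regular local ring. If $N\neq0$ is a $D$-submodule of an $F^e$-finite module and $(0)\notin\operatorname{Ass}N$, then $\operatorname{Supp}N^\vee=\operatorname{Spec}R$.

**(Z3)** Theorem 3 below holds under the extra hypothesis $[k:k^p]<\infty$.

The argument for (Z1), like Blickle's earlier treatment [B2, §3.3], uses Lyubeznik's theorem that $F^e$-finite modules have finite $D$-length [L2]. Both papers quote that theorem for rings of finite type over a regular local ring.

Zhang deduces (Z2) and (Z3) from (Z1) and the theorem of Lyubeznik and Yıldırım [LY] on duals of torsion $F$-finite modules. The latter is proved using a root, the compatibility of Frobenius with Matlis duality, and a construction in an inverse limit.

Boix and Eghbali [BE] treat further cases of the support problem. Mahmutçepoğlu [M] recently proved the characteristic zero analogue of (Z2) for all nonzero torsion $D$-modules over $k[[x_1,\dots,x_d]]$. That proof uses the $D$-module structure of the dual, Chevalley's lemma and Baire's theorem.

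### A necessary correction

Statement (Z1) is false as written. Let $R=k$ be a perfect field containing an element $c$ transcendental over $\mathbb F_p$, so that $D=k$. Take $M=k^2$ with its standard $F$-structure, and $N=k(1,c)$. Then
$$\Phi^tN=k(1,c^{p^t})\neq N\qquad\text{for all }t\ge1.$$
Blickle had already observed that simple $D$-submodules need not be stable under any power of Frobenius [B1, Chapter 3].

Zhang's proof ends with an abstract isomorphism $N\cong F^{te}N$. Theorem 1(a) is that conclusion, together with the finiteness used in the proof of (Z2).

### Results

**Theorem 1.** *Let $R$ be an F-finite regular ring.*

*(a) Let $N$ be a simple $D$-submodule of an $F^e$-finite module $M$. For some $t\ge1$ there is a $D$-linear isomorphism $N\cong F^{te}N$. Any such isomorphism makes $N$ an $F^{te}$-finite module.*

*(b) The literal statement (Z1) holds over $R$ for all $e,M,N$ if and only if $\bigcap_n(R/\mathfrak m)^{p^n}$ is algebraic over $\mathbb F_p$ for every maximal ideal $\mathfrak m$.*

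**Theorem 2.** *Let $(R,\mathfrak m)$ and $\mathcal D$ be one of the following:*

1. *an F-finite regular local ring, with $\mathcal D=D$;*
2. *$R=k[[x_1,\dots,x_d]]$ for any field $k$ of characteristic $p$, with $\mathcal D=D_{R|k}$.*

*Let $N$ be any $\mathcal D$-module containing a nonzero $R$-torsion element. Then $N^\vee$ contains a copy of $R$. In particular $\operatorname{Supp}N^\vee=\operatorname{Spec}R$.*

This contains (Z2), because the rings there are F-finite and $(0)\notin\operatorname{Ass}N$ says that $N$ is torsion.

**Theorem 3.** *Let $(V,\pi V,k)$ be a complete DVR of mixed characteristic and $R=V[[x_1,\dots,x_d]]$. Let $H=H^j_I(R)$ with $I\not\subseteq\pi R$. If multiplication by $\pi$ on $H$ has nonzero kernel or nonzero cokernel, then $\operatorname{Spec}(R/\pi R)\subseteq\operatorname{Supp}H^\vee$.*

### What is new

- **Theorem 1(a), §2.** One observation about the socle replaces both the finite length theorem and [Z, Proposition 3.1]. It works over every F-finite regular ring.
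- **Theorems 2 and 3, §3.** The proofs consist of a diagonal argument and two identities for a dual basis. They use neither Theorem 1, nor the theorem of [LY], nor any F-module theory. The ambient module in (Z2) and the hypothesis on $k$ in (Z3) are removed. This also repairs the kernel case of (Z3), whose original proof uses the literal (Z1) through [Z, Corollary 3.2].

Sections 4 and 5 are supplements, and §§2–3 do not depend on them. They prove Theorem 1(b) and answer [Z, Question 4.4(1)].

## 2. Proof of Theorem 1(a)

We use the standard Morita equivalence known as Frobenius descent; see [ABL, §2] or [B2, §§3.1–3.2].

> Over an F-finite regular ring, $F^s$ is an equivalence from $D^{(n)}$-modules to $D^{(n+s)}$-modules. These equivalences are compatible as $n$ varies and give an autoequivalence of $D$-modules. The natural $D$-structure of an $F^s$-module is the one for which $\theta$ is $D$-linear.

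In particular, $\Phi$ is an automorphism of the lattice of $D$-submodules of $M$. By exactness it also commutes with finite intersections of $R$-submodules.

**Periodicity.** Let $S$ be the sum of all simple $D$-submodules of $M$, so that $\Phi S=S$. Let $L$ be a root of $M$. The finitely generated $R$-module $S\cap L$ lies in a finite sum $T$ of simple $D$-submodules. Hence
$$S\cap\Phi^nL=\Phi^n(S\cap L)\subseteq\Phi^nT .$$
For $u\in S$, the finitely generated $D$-module $T+Du$ therefore lies in $\Phi^nT$ for large $n$. Since $\Phi^nT$ and $T$ have the same finite length, $u\in T$. Thus $S=T$.

So the simple $D$-submodules of $M$ fall into finitely many isomorphism classes. As in [B2, §3.3], the equivalence $F^e$ maps this finite set injectively to itself, and hence permutes it. This gives $N\cong F^{te}N$ for some $t\ge1$.

**Finiteness.** Put $s=te$. Fix a $D$-linear isomorphism $\eta:N\to F^sN$, and let $\Psi$ be the associated operation on submodules of $N$. Choose $0\ne z\in N$ and put $z'=\eta^{-1}(1\otimes z)$. By faithful flatness, an $R$-submodule $L'\subseteq N$ contains $z$ if and only if $\Psi L'$ contains $z'$. In particular $z'\neq0$.

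As $N$ is simple, $Dz=Dz'=N$, so $D^{(n)}z=D^{(n)}z'$ for large $n$. Now $\Psi$ is an order isomorphism from $D^{(n)}$-submodules to $D^{(n+s)}$-submodules. It takes the smallest one containing $z$ to the smallest one containing $z'$. For large $n$ this reads
$$\Psi(D^{(n)}z)=D^{(n+s)}z'=D^{(n+s)}z .$$
Each $D^{(n)}$ is a finite $R$-module and $\bigcup_nD^{(n)}z=N$. So $D^{(n)}z$ is a root of $N$ for large $n$. ∎

## 3. Proofs of Theorems 2 and 3

In a regular local ring, $\operatorname{ord}f=\max\{r:f\in\mathfrak m^r\}$ is additive on products of nonzero elements, because the associated graded ring is a domain. The idea of using this to force annihilators into $\mathfrak m^n$ comes from [LY]. We combine it with a "gliding hump" construction of the kind used in functional analysis.

**Lemma 4.** *Let $(R,\mathfrak m)$ be a regular local ring of any characteristic, and let $N$ be an $R$-module. Suppose that for every $r$ there is $z\in N$ with $0\ne\operatorname{ann}z\subseteq\mathfrak m^r$. Then some $\varphi\in N^\vee$ has $\operatorname{ann}\varphi=0$.*

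*Proof.* Suppose instead that $N^\vee$ is torsion. We construct torsion elements $z_n\in N$ and maps $\psi_n\in N^\vee$, for $n\geq 1$, with
$$\psi_i(z_j)=0\quad(i\ne j),\qquad \operatorname{ann}\psi_n(z_n)\subseteq\mathfrak m^n .$$

At step $n$, choose $f\ne0$ killing all $z_i$ and $\psi_i$ with $i<n$. Put $r=n+2\operatorname{ord}f$ and $Q=(x_1^r,\dots,x_d^r)$, where $x_1,\dots,x_d$ are regular parameters. The artinian ring $R/Q$ has one-dimensional socle, so it embeds in $E$. Since $Q$ contains a power of $\mathfrak m$, there is a torsion element $z$ with $\operatorname{ann}z\subseteq Q$.

Extend the map $Rz\twoheadrightarrow R/Q\hookrightarrow E$ to $\psi\in N^\vee$, and set
$$z_n=fz,\qquad\psi_n=f\psi .$$
For $i<n$ we have $\psi_n(z_i)=\psi(fz_i)=0$ and $\psi_i(z_n)=(f\psi_i)(z)=0$. Also $\operatorname{ann}\psi_n(z_n)=(Q:f^2)\subseteq\mathfrak m^n$. This completes the construction.

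On each element of $\sum_nRz_n$, only finitely many $\psi_n$ are nonzero. So $\sum_n\psi_n$ is a linear map on this submodule, and it extends to some $\varphi\in N^\vee$. Since $\varphi(z_n)=\psi_n(z_n)$, we get $\operatorname{ann}\varphi\subseteq\bigcap_n\mathfrak m^n=0$, a contradiction. ∎

**Proof of Theorem 2.** Let $q$ be a power of $p$. Put $S=R^q$ in case 1 and $S=k[[x_1^q,\dots,x_d^q]]$ in case 2. In both cases $R$ is finite free over $S$, and
$$R^q\subseteq S,\qquad \mathfrak m\cap S\subseteq\mathfrak m^q,\qquad \operatorname{End}_S(R)\subseteq\mathcal D .$$
In case 1, freeness is Kunz's theorem. In case 2, the $x^\beta$ with all $\beta_i<q$ form a basis. The $\partial^{[\alpha]}$ with all $\alpha_i<q$ are $S$-linear, and they span $\operatorname{End}_S(R)$ over $R$ because the matrix $(\partial^{[\alpha]}x^\beta)$ is unitriangular.

Let $(b_i)$ be an $S$-basis of $R$, with coordinate functions $\lambda_i:R\to S\subseteq R$. Evaluating on elements of $R$ gives two identities in $\mathcal D$:
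$$\sum_ib_i\lambda_i=1,\qquad \lambda_j\circ a\circ\lambda_i=\lambda_j(a)\,\lambda_i\quad(a\in R).$$

Take $0\neq w\in N$ and $0\neq g\in R$ with $gw=0$. By the first identity, some $z=\lambda_iw$ is nonzero. It is torsion, since $g^qz=\lambda_i(g^qw)=0$.

If $az=0$, the second identity gives $\lambda_j(a)z=\lambda_j(az)=0$ for every $j$. So each $\lambda_j(a)$ is a nonunit and lies in $\mathfrak m\cap S$. Hence $a=\sum_jb_j\lambda_j(a)\in\mathfrak m^q$.

Thus $0\neq\operatorname{ann}z\subseteq\mathfrak m^q$. As $q$ is arbitrary, Lemma 4 applies. ∎

**Proof of Theorem 3.** Put $\bar R=R/\pi R=k[[x_1,\dots,x_d]]$. Let $N\neq0$ be the kernel or the cokernel of $\pi$ on $H$.

The ring $D_{R|V}$ acts on the Čech complex of $I$, hence on $H$, and it commutes with $\pi$. So $N$ is a module over $D_{R|V}/\pi D_{R|V}=D_{\bar R|k}$. It is $\bar R$-torsion, because each of its elements is killed by a power of $I\bar R\ne0$.

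The injective hull of $k$ over $\bar R$ is $(0:_E\pi)$, so the Matlis duals of $N$ over $R$ and over $\bar R$ agree. By Theorem 2, $N^\vee$ contains $\bar R$. Since $N^\vee$ is a quotient or a submodule of $H^\vee$, we obtain $\operatorname{Spec}\bar R\subseteq\operatorname{Supp}H^\vee$. ∎

## 4. The literal statement: proof of Theorem 1(b)

### Fields

For a field $K$ of characteristic $p$, let $K_0=\bigcap_nK^{p^n}$, which is a perfect subfield. Call $K$ *small* if $K_0$ is algebraic over $\mathbb F_p$.

A finite extension $K'$ of a small field $K$ is small. Indeed, if $a=b^{p^n}$ in $K'$, then the coefficients of the characteristic polynomial of $a$ over $K$ are the $p^n$-th powers of those of $b$. So $K'_0$ is algebraic over $K_0$.

If every $R/\mathfrak m$ is small, then so is the residue field $K$ of every prime $P$. To see this, let $B$ be the normalization of $R/P$. It is finite over $R/P$, since F-finite rings are excellent [K2]. Discrete valuations of $K$ vanish on $K_0^\times$, so $K_0\subseteq B$. For a maximal ideal $\mathfrak n$ of $B$, the perfect field $K_0$ then embeds in $(B/\mathfrak n)_0$. Finally, $B/\mathfrak n$ is small, being finite over some $R/\mathfrak m$.

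### Frobenius on socles

Fix a prime $P$ with residue field $K$, and regular parameters $y_1,\dots,y_h$ of $R_P$. Put $q=p^e$. For an $R$-submodule $L\subseteq M$, let $W(L)=(0:_{L_P}P)$. On $W(M)$ define
$$\tau(w)=\theta^{-1}\big((y_1\cdots y_h)^{q-1}\otimes w\big).$$
This map is additive and satisfies $\tau(aw)=a^q\tau(w)$.

By flatness, the submodule of $F^eL_P$ killed by $y_1^q,\dots,y_h^q$ is $F^e(W(L))$. This is a direct sum of copies of $R_P/(y_1^q,\dots,y_h^q)$, indexed by a basis of $W(L)$. The socle of each copy is spanned by $(y_1\cdots y_h)^{q-1}$. Therefore
$$\tau\text{ takes a }K\text{-basis of }W(L)\text{ to a }K\text{-basis of }W(\Phi L).\tag{$*$}$$

If $L$ is a root, the increasing spaces $W(\Phi^nL)$ thus all have the same finite dimension. So $W(M)$ is finite-dimensional.

### Sufficiency

Assume that every $R/\mathfrak m$ is small. Choose $P\in\operatorname{Ass}N$, so that $W(N)\neq0$.

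We use Lang's lemma [Ka, Proposition 4.1.1]: a $q$-linear map of a finite-dimensional vector space that takes a basis to a basis has a basis of fixed vectors after a finite separable field extension. Let $K'$ be such an extension for $\tau$, and take coordinates in a fixed basis of $K'\otimes_K W(M)$. Then $\tau$ raises coordinates to the $q$-th power.

For each $n$, Frobenius descent gives a $D$-submodule $N_n\subseteq M$ with $N=\Phi^nN_n$. By $(*)$, the space $U=K'\otimes_K W(N)$ is spanned by vectors with coordinates in $K'^{\,q^n}$. The unique reduced row echelon basis of $U$ therefore has coordinates in $K'_0$.

Since $K'$ is small, these finitely many coordinates lie in a finite field. So some $\tau^t$ with $t\geq1$ fixes this basis. By $(*)$, $W(\Phi^tN)=W(N)$. The simple $D$-modules $N$ and $\Phi^tN$ thus meet nontrivially, so they are equal.

### Necessity

Suppose $c\in(R/\mathfrak m)_0$ is transcendental, and take $P=\mathfrak m$ and $e=1$. The standard $F$-finite module $H=H^h_{\mathfrak m}(R)$ is the injective hull of $R/\mathfrak m$. Its socle is spanned by $w=[1/(y_1\cdots y_h)]$, and $\tau w=w$. Every nonzero submodule of $H$ contains $w$, so $Dw$ is simple.

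Choose $c_n\in R$ such that $c_n^{p^n}$ lifts $c$. Then $c_{n+1}^p-c_n\in\mathfrak m$, so $c_{n+1}^{p^{n+1}}-c_n^{p^n}\in\mathfrak m^{p^n}$. Hence, for $u\in H$, the element $\gamma(u)=c_n^{p^n}u$ is independent of $n$ for large $n$. The map $\gamma$ is $D$-linear, because $D^{(n)}$ commutes with $p^n$-th powers.

So $N=\{(u,\gamma u):u\in Dw\}$ is a simple $D$-submodule of $H\oplus H$. By $(*)$, $W(\Phi^tN)$ is spanned by $(w,c^{p^t}w)$. These lines are distinct for $t\ge0$, so $\Phi^tN\neq N$ for all $t\geq1$. ∎

## 5. A by-product

Lemma 4 holds in every characteristic, and this gives the following.

**Corollary 5.** *Let $R$ be a regular local ring, $I\neq0$ an ideal, and $H=H^j_I(R)\ne0$.*

*(a) If $H\otimes_{\mathbb Z}\mathbb Q\neq0$, then $\operatorname{Supp}H^\vee=\operatorname{Spec}R$.*

*(b) If $R=V[[x_1,\dots,x_d]]$ as in Theorem 3, then $\operatorname{Spec}(R/\pi R)\subseteq\operatorname{Supp}H^\vee$.*

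For $R\supseteq\mathbb Q$, part (a) is [M, Theorem 4.1]. That paper also uses local injectivity to produce small annihilators. Part (b) answers [Z, Question 4.4(1)], apart from the trivial exceptions $I=0$ and $H=0$.

*Proof.* We use two published results.

- If $P$ is a prime of a regular local ring $(R,\mathfrak m)$, then $P^rR_P\cap R\subseteq\mathfrak m^r$ [N, (38.3)].
- If $A$ is a regular local ring containing $\mathbb Q$, then any $H^j_J(A)$ supported only at the maximal ideal is injective [L1, §3].

First suppose that $H_P$ is a nonzero injective $R_P$-module supported only at $PR_P$, for some prime $P$. It then contains $R_P/(y_1^r,\dots,y_h^r)$ for every $r$, where the $y_i$ are regular parameters of $R_P$. A numerator $z\in H$ of the image of $1$ satisfies
$$\operatorname{ann}z\subseteq P^rR_P\cap R\subseteq\mathfrak m^r.$$
It is torsion because $I\neq0$. So $H^\vee$ has full support by Lemma 4.

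(a) Choose $P$ minimal in $\operatorname{Supp}H$ with $\mathbb Q\subseteq R_P$. By the second quoted result, the preceding paragraph applies.

(b) By (a) we may assume that $H$ is $\pi$-power torsion, so that $N=(0:_H\pi)\ne0$. If $N$ is torsion over $R/\pi R$, the proof of Theorem 3 applies to it.

Otherwise $H_P\neq0$ for $P=\pi R$. Since $R_P$ is a DVR and $I\neq0$, we get $H_P=H^1_{PR_P}(R_P)$. This module is injective and supported only at $PR_P$, so $H^\vee$ again has full support. ∎
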